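\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\GH}{\mathrm{GH}_1}
\DeclareMathOperator{\tim}{time}

\begin{document}

\title{A $\Delta^0_2$ Minimal Set Low for Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oracle is low for speed if every decidable language that it helps to decide in time $t$ can be decided without it in time polynomial in $t$. Downey and Harrison-Trainor proved that such an oracle can have minimal Turing degree. We show that it can also be computable from the halting problem, and that the polynomial can be replaced by $O(t\cdot h(t))$ for any prescribed computable function $h$ that increases to infinity. We then determine which c.e.\ degrees bound a minimal degree that is low for speed: they are exactly the high ones. We also show that no such minimal degree is low. The proofs rest on a description of the low-for-speed degrees in terms of primitive recursive trees.
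\end{abstract}

\section{Introduction}

Oracles can change the complexity of decidable problems a great deal. The best known example is due to Baker, Gill, and Solovay \cite{BGS}, who found that the answer to $\mathsf P$ versus $\mathsf{NP}$ depends on the oracle. Computability theory has a long tradition of studying the opposite behaviour, and calls an oracle \emph{low} for a notion if relativizing to it leaves that notion unchanged. In the original instance, $A$ is low if $A'\equiv_T\varnothing'$.

Allender proposed a lowness notion for running times. Write $\tim^A_M(x)$ for the running time of the machine $M$ with oracle $A$ on input $x$. The oracle $A$ is \emph{low for speed} if, whenever $M^A$ decides a computable language $L$, there are a polynomial $p$ and a machine $N$ without oracle that decides $L$ with
\[ \tim_N(x)\le p(\tim_M^A(x))\quad\text{for all }x. \]
The computable oracles with this property are just those in $\mathsf P$. Allender asked if there are any others, and the answer is yes.

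\begin{theorem}[Bayer--Slaman \cite{Bayer}]
Some non-computable c.e.\ set is low for speed.
\end{theorem}

Bienvenu and Downey \cite{BD} studied the Turing degrees of these oracles. They showed that a non-computable set which is low for speed can be low, or c.e.\ and low$_2$, or c.e.\ and high, but that it cannot have low c.e.\ degree. They asked whether it can have \emph{minimal} degree, that is, a nonzero degree with only $\mathbf 0$ below it. This was settled by the following theorem.

\begin{theorem}[Downey--Harrison-Trainor \cite{DHT}]\label{thm:DHT}
Some minimal Turing degree contains a set that is low for speed.
\end{theorem}

Like Spector's original minimal degree \cite{Spector}, the set in Theorem \ref{thm:DHT} is selected using the answers to $\Sigma^0_2$ questions about splitting trees, and the proof gives no $\Delta^0_2$ bound. For minimal degrees alone much more is known. Sacks \cite{Sacks} found one below $\mathbf 0'$, and Yates \cite{Yates} found one below each nonzero c.e.\ degree. Cooper \cite{Cooper} showed that every degree $\ge\mathbf 0'$ is the jump of one. Jockusch \cite{Jockusch} found one below each $\GH$ degree, that is, each $\mathbf h$ with $\mathbf h'=(\mathbf h\vee\mathbf 0')'$. This suggests the following question.

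\begin{question}
Can a set of minimal degree which is low for speed be $\Delta^0_2$? Can it be low? Which c.e.\ degrees compute such a set?
\end{question}

We answer all three parts. Our positive result also improves the time bound. An \emph{order} is a computable, non-decreasing, unbounded function $h$ with $h(0)\ge1$. We say that $A$ has \emph{overhead $h$} if, in the definition of lowness for speed, $p(t)$ can always be replaced by $O(t\cdot h(t))$.

\begin{theorem}\label{thm:main}
Let $h$ be an order. Every $\GH$ degree, and in particular $\mathbf 0'$, computes a set of minimal Turing degree which is low for speed and has overhead $h$.
\end{theorem}

So the theorems of Sacks and Jockusch extend to sets that are low for speed. Those of Yates and Cooper do not.

\begin{theorem}\label{thm:negative}
Let $A$ be non-computable and low for speed. If $A$ is low, or is computable from a c.e.\ set that is not high, then $A$ computes a $1$-generic set. In particular, $A$ does not have minimal degree.
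\end{theorem}

\begin{corollary}\label{cor:main}
A c.e.\ degree computes a set of minimal degree which is low for speed if and only if it is high. Every $\Delta^0_2$ set of minimal degree which is low for speed is low$_2$ and not low.
\end{corollary}

Both theorems go through a characterization that does not mention running times. By a \emph{tree} we mean a set of binary strings closed under initial segments, possibly with dead ends, and $[T]$ is the set of paths through $T$. Call $X\in2^\omega$ \emph{tame} if for every computable tree $T$ with $X\in[T]$ there is a primitive recursive tree $S\subseteq T$ with $X\in[S]$.

\begin{theorem}\label{thm:char}
For a Turing degree $\mathbf a$, the following are equivalent:
\begin{enumerate}
\item $\mathbf a$ contains a set that is low for speed;
\item $\mathbf a$ contains a tame set;
\item for every order $h$, $\mathbf a$ contains a set that is low for speed and has overhead $h$.
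\end{enumerate}
\end{theorem}

The construction for Theorem \ref{thm:main} takes its central idea from \cite{DHT}: nodes that are not part of the splits we find are kept at a lower status, and are made to split only later. We replace the labels of \cite{DHT} by a numerical cost, and we localize the search for splits so that its failure can be detected in time to act on it. This permits a finite injury argument in the style of Sacks, with the guessing method of Jockusch \cite{Jockusch}. The simulation of all possible sparse oracles, used for Theorem \ref{thm:char}, comes from \cite{Bayer,BD}.

\section{The construction with few requirements}\label{sec:few}

We first fix conventions. Machines are multitape Turing machines with a write-only query tape, which is erased after each query. Running times are counted as at least $\max(|x|,1)$. All of our results remain true if time is measured in the worst case over inputs of each length; see Lemma \ref{lem:to-tame}.

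We write $\sigma\preceq\tau$ if $\sigma$ is an initial segment of $\tau$. Let $(W_e)$ list the c.e.\ sets of binary strings and let $(\Phi_e)$ list the Turing functionals. We regard $\Phi^\sigma$ as a finite binary string, computable from $\sigma$ and monotone in $\sigma$. Two strings \emph{$\Phi$-split} if their images under $\Phi$ are incomparable. For the limit lemma, the modulus lemma, and other background, see \cite{Soare}.

By Theorem \ref{thm:char}, it is enough to build a tame set $X$ of minimal degree. The requirements are:
\begin{align*}
\mc L_e:\quad&\text{$X$ has an initial segment in $W_e$, or $X$ is a path through}\\
&\text{a primitive recursive tree disjoint from $W_e$.}\\
\mc M_e:\quad&\text{If $\Phi_e^X$ is total, then $\Phi_e^X$ is computable or $X\le_T\Phi_e^X$.}
\end{align*}
Non-computability will need no separate requirement. The rest of this section is informal.

On its own, $\mc L_e$ is a genericity requirement. If the current initial segment of $X$ has an extension in $W_e$, we move there. If it has none, the full tree above it is the tree we want.

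Now suppose that a requirement $\mc M$ of higher priority confines $X$ to a splitting tree. The primitive recursive tree $S$ for $\mc L_e$ cannot wait for splits to be found, so it will contain nodes that are not compatible with them. If one of those nodes enters $W_e$, then $\mc L_e$ must be allowed to move there. Thus $\mc M$ cannot simply discard them.

Instead, $\mc M$ charges for them. It works in rounds. In each round it selects an extension of each current node, so that the selected extensions split, and it charges a small amount $\eps$ to all the other extensions. We keep the total cost of $X$ below $1$. After $2/\eps$ rounds, any two paths of cost less than $1$ have passed together through some round without being charged, and so they split. The charges are placed so far up the tree that the cost is primitive recursive. Hence $S$ can be the set of nodes whose cost is below a threshold. If the threshold is a little under the budget, then $\mc L_e$ can afford to move to any node of $S$.

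There is a second difficulty below $\mathbf 0'$. A search for splits may fail above a node that $X$ has already passed by, and then it is too late to use that node to satisfy $\mc M$. We therefore divide the work into \emph{phases}, one for each node $\nu$. The phase at $\nu$ looks only above $\nu$, and its only task is to separate the extensions of $\nu0$ from those of $\nu1$. We do not extend $X$ beyond $\nu$ until this phase has finished. If it never finishes, the node responsible is still available.

\section{Multiple requirements and outcomes}\label{sec:many}

List the requirements as $\mc R_0,\mc R_1,\ldots$, where $\mc R_{2e}=\mc L_e$ and $\mc R_{2e+1}=\mc M_e$. Each requirement passes the accumulated costs to the next one, in the following form.

\begin{definition}
A \emph{gauge} is a triple $F=(c,d,q)$. The \emph{budget} $q$ is a rational in $(0,1]$. The \emph{cost} $c$ and the \emph{deposit} $d$ map strings to non-negative rationals, $c$ is primitive recursive, $d$ is computable, and for all $\sigma$ and $a\in\{0,1\}$,
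\begin{equation}\label{eq:gauge}
c(\sigma)\le c(\sigma a)\le c(\sigma)+d(\sigma),\qquad d(\sigma a)\le d(\sigma).
\end{equation}
We write $u=c+d$, and $c(Y)=\sup_nc(Y\res n)$ for $Y\in2^\omega$. A string $\sigma$ is \emph{safe} for $F$ if $u(\sigma)<q$.
\end{definition}

The deposit is meant to cover the future charges that cannot be avoided. It does so when the gauge is sound.

\begin{definition}
The gauge $F$ is \emph{sound above $\rho$} if:
\begin{enumerate}
\item[(S1)] $\lim_nd(Y\res n)=0$ for every infinite $Y\succ\rho$;
\item[(S2)] every safe $\sigma\succeq\rho$ has an infinite extension $Y$ with $c(Y)\le u(\sigma)$.
\end{enumerate}
\end{definition}

The trivial gauge $(0,0,1)$ is sound above every string, and lowering the budget preserves soundness.

Fix a gauge and a functional $\Phi$, and suppose that $u(\tau)<r\le q$. The \emph{call} $(\tau,r)$ is the search for a $\Phi$-splitting pair $\tau_0,\tau_1\succeq\tau$ with $u(\tau_0),u(\tau_1)<r$. It \emph{succeeds} if there is such a pair, and otherwise it \emph{fails} by running forever.

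The requirements have the following outcomes.
\begin{itemize}
\item $\mc L_e$ has the outcome \emph{meet} if we move to a string in $W_e$. It has the outcome \emph{avoid} if we believe that no safe extension of the current string is in $W_e$.
\item $\mc M_e$ has the outcome $\infty$ while it is imposing charges. It has a finitary outcome $(\tau,r)$ if we believe that the call $(\tau,r)$ fails.
\end{itemize}
The beliefs are answers to $\Sigma^0_1$ questions. With the oracle $\varnothing'$ all of them can be correct, and a reader interested only in that case may skip the next lemma. For a $\GH$ oracle we use the method of \cite{Jockusch}.

\begin{lemma}\label{lem:guess}
Let $H$ have $\GH$ degree. Consider an algorithm that asks a sequence of questions of the form ``does this search succeed?'', each carrying a label from $\omega$. Its behaviour may depend on the answers it receives. There is an $H$-computable way to answer all of its questions so that:
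\begin{enumerate}
\item every answer ``yes'' is correct;
\item for each label $a$, either some question with label $a$ is correctly answered ``no'', or only finitely many questions with label $a$ are answered ``no''.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(i,a)$ say that the algorithm, given the answers $\Phi_i^H(0),\Phi_i^H(1),\ldots$, at some point asks a question with label $a$ whose search fails. This is $\Sigma^0_1$ in $H\oplus\varnothing'$, and so is decidable in $H'$. By the limit lemma there is a $\{0,1\}$-valued $g\le_TH$ such that $\lim_sg(i,a,s)$ exists and is $1$ exactly when $P(i,a)$ holds.

Given $i$, answer the $m$th question, with label $a$, as follows. Look for $s\ge m$ such that either the search succeeds within $s$ steps or $g(i,a,s)=1$. Answer ``yes'' in the first case and ``no'' in the second. By the recursion theorem we may take $i$ to be an index for this sequence of answers.

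Every question is answered, because if its search fails then $P(i,a)$ holds. Item (1) is clear. If $P(i,a)$ holds, then the question witnessing it is correctly answered ``no''. Otherwise $g(i,a,s)=0$ for all large $s$, and only finitely many questions with label $a$ are answered ``no''.
\end{proof}

\section{Construction}

\subsection{Procedure for imposing charges}

We describe the work of a minimality requirement with outcome $\infty$.

\bigskip
\noindent\texttt{Procedure($\Phi$,$F$,$\rho$,$\theta$):}\\
\textit{Input:} A functional $\Phi$, a gauge $F=(c,d,q)$, a string $\rho$ called the \emph{root}, and a number $\theta$ of the form $2^{-m}$, $m\in\omega$.\\
\textit{Output:} A cost $c^*$ and a deposit $d^*$.

\smallskip
\noindent\textit{Construction.} Put
\[ \eps_n=\theta2^{-n},\qquad N_n=2/\eps_n,\qquad\delta_n=\eps_n/N_n. \]
There is a \emph{phase} at each $\nu\succeq\rho$. Its \emph{index} is $n=|\nu|-|\rho|$, and it consists of $N_n$ \emph{rounds}. Each round begins at some level (that is, some length of strings) and ends at a higher level, where the next round begins. The phase at $\rho$ begins at level $|\rho|+1$. The phases at $\nu0$ and $\nu1$ begin once the phase at $\nu$ has finished, at the level where it ended. Thus the phase at $\nu$ begins at a level greater than $|\nu|$. The \emph{run along $\nu$} is the computation that performs, in order, the phases at the strings from $\rho$ to $\nu$.

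A round of the phase at $\nu$, of index $n$ and beginning at level $s$, has three steps.
\begin{enumerate}
\item For each safe $\sigma\succeq\nu$ of length $s$, put $r_\sigma=\min(q,u(\sigma)+\delta_n)$, and start with $\sigma^*=\sigma$. Treat in turn each pair of such strings $\sigma\succeq\nu0$ and $\tau\succeq\nu1$, as follows.

Make the call $(\sigma^*,r_\sigma)$, obtaining $\sigma_0,\sigma_1$. Then repeatedly make the call $(\tau^*,r_\tau)$ and replace $\tau^*$ by one of the two strings returned. Each replacement lengthens $\Phi^{\tau^*}$. Stop when $\Phi^{\tau^*}$ is at least as long as both $\Phi^{\sigma_0}$ and $\Phi^{\sigma_1}$. Now $\tau^*$ must $\Phi$-split with one of $\sigma_0,\sigma_1$, and we replace $\sigma^*$ by that one.

\item Search for $l\ge s$ such that $d(\alpha)<\delta_n$ for all $\alpha\succeq\nu$ of length $l$.

\item End the round at the least level $s'$ that exceeds $l$, the lengths of all the $\sigma^*$, and the number of steps taken so far by the run along $\nu$. \emph{Charge} $\eps_n$ to every $\alpha\succeq\nu$ of length $s'$ that does not extend any $\sigma^*$.
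\end{enumerate}
Let $p(\tau)$ be the sum of the charges to the initial segments of $\tau$, including $\tau$. Let $n(\tau)$ be the number of $\nu\preceq\tau$ whose phase ends at a level $\le|\tau|$. Both are $0$ if $\tau$ does not extend $\rho$. Put
\[ c^*(\tau)=c(\tau)+p(\tau),\qquad d^*(\tau)=d(\tau)+5\eps_{n(\tau)}. \]
\textit{End construction.}

\bigskip
A phase may run forever in step (1) or step (2). The functions $c^*$ and $d^*$ are total nonetheless. Since splits persist under extension, any round that is completed has these properties:
\begin{enumerate}
\item[(R1)] $\sigma^*\succeq\sigma$ and $u(\sigma^*)<\min(q,u(\sigma)+\delta_n)$;
\item[(R2)] if $\sigma\succeq\nu0$ and $\tau\succeq\nu1$, then $\sigma^*$ and $\tau^*$ $\Phi$-split;
\item[(R3)] $d(\alpha)<\delta_n$ for all $\alpha\succeq\nu$ at the level where the round ends.
\end{enumerate}
Fix a rational $q^*$ with $0<q^*\le q$, and write $F^*=(c^*,d^*,q^*)$ and $u^*=c^*+d^*$.

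\begin{lemma}\label{lem:gauge}
$F^*$ is a gauge, and $u^*(\rho)=u(\rho)+5\theta$.
\end{lemma}

\begin{proof}
By step (3), simulating the run along $\tau$ for $|\tau|$ steps reveals every round of that run which ends at a level $\le|\tau|$. So $p$ and $n$ are primitive recursive. Both are non-decreasing along extensions. Along any path the rounds end at strictly increasing levels. Hence $\tau a$ is charged at most once, and such a charge comes from the phase of index $n(\tau)$. So $p(\tau a)\le p(\tau)+\eps_{n(\tau)}$, and \eqref{eq:gauge} follows for $F^*$. Finally, $p(\rho)=n(\rho)=0$.
\end{proof}

Call $\rho'\succeq\rho$ \emph{clear} for the procedure if the phase at every $\nu$ with $\rho\preceq\nu\prec\rho'$ finishes. This is a c.e.\ property, and the root itself is clear. The next lemma says that a failed call is the only possible obstacle to soundness.

\begin{lemma}\label{lem:sound}
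Suppose that $\rho'$ is clear, that $F$ is sound above $\rho'$, and that every call made in a phase at an extension of $\rho'$ succeeds. Then every extension of $\rho'$ is clear, and $F^*$ is sound above $\rho'$.
\end{lemma}

\begin{proof}
In a phase at $\nu\succeq\rho'$, step (1) terminates by assumption. Step (2) terminates by (S1), compactness, and the monotonicity of $d$. By induction on $|\nu|$, all of these phases finish. So $n(Y\res k)\to\infty$ for every $Y\succ\rho'$, and (S1) holds for $F^*$.

For (S2), let $\sigma\succeq\rho'$ be safe for $F^*$, and let $n=n(\sigma)$. Then
\begin{equation}\label{eq:room}
u(\sigma)+5\eps_n<q.
\end{equation}
We define $\sigma\prec\sigma_1\prec\sigma_2\prec\cdots$, with one string for each successive round. The phase of index $n$ along $\sigma$ has a first round that ends at a level above $|\sigma|$. Use (S2) for $F$ to choose $\sigma_1\succ\sigma$ at that level with $c(\sigma_1)\le u(\sigma)$. By (R3), $u(\sigma_1)<u(\sigma)+\delta_n$. Also $p(\sigma_1)\le p(\sigma)+\eps_n$.

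Suppose that $\sigma_k$ has been defined and is safe for $F$. The next round along $\sigma_k$ begins at level $|\sigma_k|$, in a phase of some index $m\ge n$. By (R1), it provides a safe $\sigma_k^*$ with $u(\sigma_k^*)<u(\sigma_k)+\delta_m$. Use (S2) for $F$ to choose $\sigma_{k+1}\succeq\sigma_k^*$, at the level where this round ends, with $c(\sigma_{k+1})\le u(\sigma_k^*)$. By (R3),
\[ u(\sigma_{k+1})<u(\sigma_k)+2\delta_m. \]
Since $\sigma_{k+1}$ extends $\sigma_k^*$, we have $p(\sigma_{k+1})=p(\sigma_k)$.

The total increase in $u$ is less than $2\sum_{m\ge n}N_m\delta_m=4\eps_n$. So by \eqref{eq:room} each $\sigma_k$ is safe for $F$, and the definition continues forever. For $Y=\bigcup_k\sigma_k$ we obtain
\[ c^*(Y)\le\bigl(u(\sigma)+4\eps_n\bigr)+\bigl(p(\sigma)+\eps_n\bigr)=u^*(\sigma).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:separate}
Suppose that $X\succ\rho$, that all sufficiently long initial segments of $X$ are clear, and that $c^*(X)<1$. If $\Phi^X$ is total, then $X\le_T\Phi^X$.
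\end{lemma}

\begin{proof}
Let $\rho\preceq\nu\prec X$. The phase at $\nu$ finishes; say it has index $n$ and ends at level $s$. Let $\alpha\succeq\nu0$ and $\beta\succeq\nu1$ have length $s$, with $p(\alpha),p(\beta)<1$. Fewer than $1/\eps_n=N_n/2$ rounds of the phase charge an initial segment of $\alpha$, and the same holds for $\beta$. So some round charges neither. By (R2), $\alpha$ and $\beta$ $\Phi$-split.

Given $\nu$ and the oracle $\Phi^X$, compute $s$ and find $\alpha\succeq\nu$ of length $s$ with $p(\alpha)<1$ and $\Phi^\alpha\prec\Phi^X$. The string $X\res s$ has these properties, and it does not $\Phi$-split with $\alpha$. Therefore $\alpha(|\nu|)=X(|\nu|)$. Starting from $\rho$, this computes $X$ one bit at a time.
\end{proof}

\subsection{Construction of $X$ and the final outcomes}

Fix $H$ of $\GH$ degree. At the start of each stage we have a string $\rho$, called the \emph{stem}, current outcomes for $\mc R_0,\ldots,\mc R_{k-1}$, and gauges $F_j=(c_j,d_j,q_j)$ for $j\le k$. We put $u_j=c_j+d_j$. A requirement with outcome $\infty$ runs a copy of \texttt{Procedure}. We call a string \emph{clear} if it is clear for all of these copies. We maintain the following conditions.
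\begin{enumerate}
\item[(C1)] $F_0=(0,0,1)$ and $q_{j+1}<q_j$. If $\mc R_j$ has outcome $\infty$, then $(c_{j+1},d_{j+1})$ is the output of its procedure, whose input is $F_j$. Otherwise $(c_{j+1},d_{j+1})=(c_j,d_j)$.
\item[(C2)] The stem is clear, and is safe for $F_k$.
\end{enumerate}
By (C1), $c_j\le c_{j+1}$ and $u_j\le u_{j+1}$. So a string that is safe for $F_k$ is safe for all the earlier gauges.

The construction asks questions on behalf of the requirements. A question for $\mc R_j$ has label $\la j,m\ra$, where $m$ counts the times so far that an outcome of some $\mc R_i$ with $i<j$ has been assigned, changed, or cancelled. The answers are supplied by Lemma \ref{lem:guess}. We begin with the empty stem and $k=0$.

\medskip
\noindent\textit{Stage $s$.}

\smallskip
\noindent\textit{Step 1.} Suppose that some current outcome rests on an answer ``no'' about a search that succeeds within $s$ steps. Let $\mc R_j$ be the first requirement for which this happens. Cancel the outcomes of $\mc R_j,\ldots,\mc R_{k-1}$, and set $k=j$.

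\smallskip
\noindent\textit{Step 2.} Give $\mc R_k$ an outcome, and choose a \emph{target} $\tau\succeq\rho$.
\begin{itemize}
\item Suppose $\mc R_k=\mc L_e$. Ask whether some extension of $\rho$ in $W_e$ is safe for $F_k$. If the answer is ``yes'', let $\tau$ be such a string; the outcome is \emph{meet}. If it is ``no'', let $\tau=\rho$; the outcome is \emph{avoid}, and it rests on this answer. In both cases choose $q_{k+1}$ with $u_k(\tau)<q_{k+1}<q_k$.
\item Suppose $\mc R_k=\mc M_e$. Choose $\theta$ and $q_{k+1}$ with $u_k(\rho)+5\theta<q_{k+1}<q_k$, and start \texttt{Procedure($\Phi_e$,$F_k$,$\rho$,$\theta$)}. The outcome is $\infty$, and $\tau=\rho$.
\end{itemize}
Define $F_{k+1}$ according to (C1), and increase $k$ by one.

\smallskip
\noindent\textit{Step 3.} Dovetail the following two tasks.
\begin{enumerate}
\item[(a)] Search for a proper extension of the target that is clear and is safe for $F_k$. If one is found, make it the new stem and end the stage.
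\item[(b)] List the calls that the current procedures make in phases at extensions of $\rho$, and ask of each whether it succeeds. Suppose that a call $(\tau',r)$ made by $\mc R_j$ gets the answer ``no''. Cancel the outcomes of all requirements after $\mc R_j$. Change the outcome of $\mc R_j$ to $(\tau',r)$, resting on this answer. Let $F_{j+1}=(c_j,d_j,q_{j+1})$, where $u_j(\tau')<q_{j+1}<r$. Set $k=j+1$, make $\tau'$ the target, and begin Step 3 again.
\end{enumerate}
\textit{End of stage $s$.}

\begin{lemma}
Every stage ends, and preserves \textup{(C1)} and \textup{(C2)}.
\end{lemma}

\begin{proof}
Whenever Step 3 begins, the target extends $\rho$ and is safe for $F_k$, the stem $\rho$ is clear, and (C1) holds. Each restart of Step 3 reduces the number of requirements with outcome $\infty$, so there is a last attempt at it.

Suppose that this attempt runs forever. Then every call listed in (b) is answered ``yes'', and so succeeds. By Lemma \ref{lem:sound} and induction on $j$, each $F_j$ with $j\le k$ is sound above $\rho$, and every extension of $\rho$ is clear. By (S2), the target $\tau$ has an infinite extension $Y$ with $c_k(Y)\le u_k(\tau)<q_k$. By (S1), all long enough initial segments of $Y$ are safe for $F_k$. So search (a) succeeds, a contradiction. The string found in (a) satisfies (C2).
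\end{proof}

Let $X$ be the union of the stems. Then $X$ is infinite and $X\le_TH$.

\begin{lemma}\label{lem:final}
Each requirement eventually has an outcome that is never changed or cancelled. If this final outcome rests on an answer ``no'', then that answer is correct.
\end{lemma}

\begin{proof}
Suppose that $\mc R_0,\ldots,\mc R_{j-1}$ have reached their final outcomes. From then on all questions for $\mc R_j$ have one label, which has not been used before. Once $\mc R_j$ has an outcome, this can change in only two ways. Either $\mc R_j$ receives an answer ``no'' in Step 3, or an answer ``no'' on which it rests is refuted in Step 1. In the second case it gets a new outcome in the same stage.

If a question with this label is correctly answered ``no'', then the resulting outcome is final. Otherwise, by Lemma \ref{lem:guess}, there are only finitely many answers ``no'' with this label, and so only finitely many changes. An outcome that rests on an incorrect answer is eventually cancelled in Step 1, so it is not final.
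\end{proof}

From now on, $F_0=(0,0,1)$ and $F_{j+1}$ is the gauge attached to the final outcome of $\mc R_j$.

\begin{lemma}\label{lem:limit}
For each $j$:
\begin{enumerate}
\item $c_j(X)\le c_{j+1}(X)\le q_{j+1}<q_j$;
\item if the final outcome of $\mc R_j$ is $\infty$, then all long enough initial segments of $X$ are clear for its procedure;
\item $\lim_nd_j(X\res n)=0$, and hence $\lim_nu_j(X\res n)=c_j(X)$;
\item $X$ extends the target that was chosen when $\mc R_j$ received its final outcome.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from (C1) and (C2) at all late stages. Item (3) follows from (2) by induction on $j$. For (4), a later change of target in the same stage would change the outcome of some $\mc R_i$ with $i\le j$.
\end{proof}

\section{Verification}

We show that $X$ is non-computable, has minimal degree, and is tame. We then convert it into an oracle that is low for speed.

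\subsection{Non-computable}

\begin{lemma}
$X$ is not computable.
\end{lemma}

\begin{proof}
Otherwise the strings that are not initial segments of $X$ form a c.e.\ set $W_e$. Let $\mc R_j=\mc L_e$. By Lemma \ref{lem:limit}(4), its final outcome is \emph{avoid}. So there is $\rho\prec X$ with no extension in $W_e$ that is safe for $F_j$. By Lemma \ref{lem:limit}, we have $c_j(\sigma)+2d_j(\sigma)<q_j$ for some $\sigma$ with $\rho\preceq\sigma\prec X$. By \eqref{eq:gauge}, both $\sigma0$ and $\sigma1$ are safe for $F_j$. One of them is in $W_e$, a contradiction.
\end{proof}

\subsection{Minimal degree}

\begin{lemma}
$X$ has minimal degree.
\end{lemma}

\begin{proof}
Suppose that $\Phi_e^X$ is total, and let $\mc R_j=\mc M_e$. If the final outcome is $\infty$, then $X\le_T\Phi_e^X$ by Lemmas \ref{lem:separate} and \ref{lem:limit}.

Otherwise the final outcome is a call $(\tau,r)$ that fails. Here $\tau\prec X$ and $c_j(X)\le q_{j+1}<r$. The computable set $\{\sigma\succeq\tau:u_j(\sigma)<r\}$ contains all long enough initial segments of $X$, and it contains no $\Phi_e$-splitting pair. To compute $\Phi_e^X(m)$, find any $\sigma$ in this set with $|\Phi_e^\sigma|>m$, and output $\Phi_e^\sigma(m)$.
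\end{proof}

\subsection{Low-for-speed}

\begin{lemma}
$X$ satisfies every $\mc L_e$. Consequently $X$ is tame.
\end{lemma}

\begin{proof}
Let $\mc R_j=\mc L_e$, and suppose that $X$ has no initial segment in $W_e$. Then the final outcome is \emph{avoid}, so some $\rho\prec X$ has no extension in $W_e$ that is safe for $F_j$. By Lemma \ref{lem:limit}, we can lengthen $\rho$ along $X$ until $d_j(\rho)<q_j-q_{j+1}$. Let
\[ S=\{\sigma:\sigma\preceq\rho\}\cup\{\sigma\succeq\rho:c_j(\sigma)\le q_{j+1}\}. \]
This is a primitive recursive tree, and $X\in[S]$. Each $\sigma\succeq\rho$ in $S$ has $u_j(\sigma)\le q_{j+1}+d_j(\rho)<q_j$, and so is not in $W_e$. Hence $S\cap W_e=\varnothing$.

For tameness, take $W_e$ to be the complement of the given computable tree.
\end{proof}

The next two lemmas are about arbitrary sets, and do not depend on the construction.

\begin{lemma}\label{lem:from-tame}
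If $X$ is tame and $h$ is an order, then some language $A\equiv_TX$ has overhead $h$.
\end{lemma}

\begin{proof}
Fix a machine, the \emph{clock}, that runs forever and emits signals at steps $0<g(0)<g(1)<\cdots$. By making it wait long enough between signals, we ensure that $g$ eventually dominates every primitive recursive function, and that $h(\lfloor g(n)/2\rfloor)\ge2^{n+1}$ for all $n$. Put
\[ A=\{0^{g(n)}:X(n)=1\},\qquad A_\sigma=\{0^{g(n)}:n<|\sigma|,\ \sigma(n)=1\}. \]
Then $A\equiv_TX$. A computation of fewer than $g(|\sigma|)$ steps cannot distinguish $A_\sigma$ from $A_\tau$ when $\sigma\preceq\tau$, nor from $A$ when $\sigma\prec X$.

Suppose that $M^A$ decides a computable language $L$. Let $T$ consist of the strings $\sigma$ with the following property: for every $x$ with $|x|<g(|\sigma|)$, if $M^{A_\sigma}(x)$ halts in fewer than $g(|\sigma|)$ steps, then its output is $L(x)$. This is a computable tree with $X\in[T]$. Fix a primitive recursive tree $S\subseteq T$ with $X\in[S]$.

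\medskip
\noindent\textit{Simulation $N$.} On input $x$, let $t_0=\max(|x|,1)$, and make a pass for each $t=t_0,2t_0,4t_0,\ldots$ in turn. In a pass, run the clock for $t$ steps and let $n$ be the number of signals seen, so that $t<g(n)$. List the strings $\sigma\in S$ of length $n$, and for each of them run $M^{A_\sigma}(x)$ for $t$ steps. Halt with the first output obtained.

\medskip
Any output is correct, because $S\subseteq T$ and $|x|\le t<g(n)$. Let $t^*=\tim_M^A(x)$. Since $X\res n\in S$, the simulation halts no later than the first pass with $t\ge t^*$. So every pass that is made has $t<2t^*$.

We bound the time for a pass. If $n>0$ then $n\le g(n-1)\le t$. Listing level $n$ of $S$ takes time primitive recursive in $n$. For large $n$ this is at most $g(n-1)$, so it is $O(t)$. The number of strings listed is at most
\[ 2^n\le h(\lfloor t/2\rfloor)\le h(t^*). \]
Each run of $M$ takes time $O(t)$. Indeed, we mark on a spare tape the positions $g(i)$ with $\sigma(i)=1$, and move along this tape as a query is written. The query is in $A_\sigma$ exactly when it consists of zeros and ends at a mark. Rewinding takes no longer than writing the query did.

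Thus a pass takes time $O(t\cdot h(t^*))$. Summing over the passes gives $O(t^*\cdot h(t^*))$.
\end{proof}

We identify a language with its characteristic sequence in the length-lexicographic order.

\begin{lemma}\label{lem:to-tame}
If $A$ is low for speed, then $A$ is tame. This holds even if, in the definition of lowness for speed, time is measured in the worst case over inputs of each length.
\end{lemma}

\begin{proof}
Let $T$ be a computable tree with $A\in[T]$. Write $\#\sigma$ for the number with binary expansion $1\sigma$, and let $L=\{0^{\#\sigma}:\sigma\in T\}$. The following oracle machine decides $L$. It rejects any input that is not of the form $0^{\#\sigma}$. On input $0^{\#\sigma}$ it uses the oracle to test whether $\sigma\prec A$, and accepts if so. Otherwise it runs a decision procedure for $T$.

When $\sigma\prec A$, this machine takes time polynomial in $\#\sigma$ on all inputs of length $\#\sigma$. So there are a polynomial $p$ and a machine $N$ deciding $L$ such that $N$ accepts $0^{\#\sigma}$ within $p(\#\sigma)$ steps whenever $\sigma\prec A$. Let $S$ be the set of $\sigma$ such that, for every $\tau\preceq\sigma$, $N$ accepts $0^{\#\tau}$ within $p(\#\tau)$ steps. Then $S$ is a primitive recursive subtree of $T$, and $A\in[S]$.
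\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:char} and \ref{thm:main}]
In Theorem \ref{thm:char}, (1) implies (2) by Lemma \ref{lem:to-tame}. That (2) implies (3) is Lemma \ref{lem:from-tame} for the order $\min(h(t),t+1)$. Clearly (3) implies (1). Theorem \ref{thm:main} follows, since we have built a tame set $X\le_TH$ of minimal degree.
\end{proof}

\section{Computing a $1$-generic}

We now prove Theorem \ref{thm:negative}. By Lemma \ref{lem:to-tame}, we may assume that $X$ is a non-computable tame set which is either low or computable from a non-high c.e.\ set. Recall that $G$ is \emph{$1$-generic} if for each $e$, some initial segment of $G$ is in $W_e$ or has no extension in $W_e$.

Let $(S_j)$ be a uniformly computable list of all primitive recursive trees. We build a reduction from $X$ to a set $G$. The idea is to hold back the reduction above some node of $S_j$ until it can be sent into $W_e$ there. If $G$ fails to be generic for $W_e$, the nodes used in this way are all off $X$. Deleting them will give a computable tree that contradicts tameness.

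\subsection{Construction}

The construction uses a computable sequence of strings $(\alpha_s)$, with $|\alpha_s|=s$, that converges pointwise to $X$. It is the same under both hypotheses on $X$, apart from the choice of this sequence.

It is carried out by \emph{modules}. Each has a \emph{depth} $k$, a \emph{base} $\sigma$, a \emph{value} $\beta$, and a birth stage $b$. We call it an \emph{$(e,j)$-module}, or just an \emph{$e$-module}, if $\la e,j\ra$ is the exponent of $2$ in $k+1$. We use Cantor pairing, so $j\le k$. Each pair $(e,j)$ occurs among any $2^{\la e,j\ra+1}$ consecutive depths. A module is \emph{open} when it is born. While open it has a \emph{reserved} string $\rho$, which is initially its base. Its \emph{children} have depth $k+1$.

At stage $0$, a module of depth $0$ is born, with empty base and empty value. At stage $s>0$, each open $(e,j)$-module born before stage $s$ takes the first of the following actions that applies, if there is one.
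\begin{enumerate}
\item[(A1)] Some $\beta'\succeq\beta$ has entered $W_e$ by stage $s$. The module \emph{rewards} $\rho$ and closes. It has children with bases $\rho0$ and $\rho1$, both with value $\beta'0$.
\item[(A2)] $\rho\preceq\alpha_s$ and $\alpha_s\notin S_j$. The module closes. It has children with bases $\rho0$ and $\rho1$, both with value $\beta0$.
\item[(A3)] There are $\gamma\succeq\rho$ and $a\in\{0,1\}$ with $|\gamma|\ge b$, $\gamma a\preceq\alpha_s$, and $\gamma(1-a)\in S_j$. For the shortest such $\gamma$, the module makes $\rho'=\gamma(1-a)$ its new reserved string. It has a child with value $\beta0$ at each minimal extension of $\rho$ that is incomparable with $\rho'$.
\end{enumerate}

By induction, at the end of stage $s$ there are finitely many modules, and all depths, lengths of bases, and lengths of reserved strings are at most $s$. A module of depth $k$ has a base of length at least $k$. At any time, the bases of the children of a module, together with its reserved string if it is open, are pairwise incomparable, and every infinite extension of its base extends one of them.

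Call a module \emph{true} if its base is an initial segment of $X$. We will use the following consequence of the non-computability of $X$:
\begin{equation}\label{eq:branch}
\text{if $X\in[S_j]$, there are arbitrarily long $\gamma a\prec X$ with $\gamma(1-a)\in S_j$.}
\end{equation}

\begin{lemma}
There is exactly one true module of each depth.
\end{lemma}

\begin{proof}
It suffices to show that a true $(e,j)$-module has a true child, since it has at most one. Suppose that it has none. Then it never closes, and $X$ extends each of its reserved strings. These strings form a computable, strictly increasing sequence. As $X$ is not computable, there is a last one, $\rho$, and the module acts only finitely often.

For all large $s$ we have $\rho\preceq\alpha_s$. If $X\notin[S_j]$, then the condition in (A2) holds at all large stages. If $X\in[S_j]$, then by \eqref{eq:branch} the condition in (A3) does. Either way the module acts again, a contradiction.
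\end{proof}

Let $G$ be the union of the values of the true modules. These values are strictly increasing, so $G$ is infinite and $G\le_TX$.

Suppose, for a contradiction, that $G$ is not $1$-generic. Fix $e$ such that no initial segment of $G$ is in $W_e$, but each has an extension in $W_e$. Let $U$ be the c.e.\ set of strings rewarded by $e$-modules.

\begin{lemma}\label{lem:reward}
Every true $e$-module closes, and $X$ has no initial segment in $U$.
\end{lemma}

\begin{proof}
The value of a true $e$-module is an initial segment of $G$, so (A1) eventually applies if the module stays open. If an $e$-module rewarded some $\rho\prec X$, then it would have a true child whose value extends a member of $W_e$.
\end{proof}

It remains to choose $(\alpha_s)$ so that we can find a set $D$ with the following property:
\begin{itemize}
\item[($*$)] $D$ is a computable subset of $U$, and $D\cap S_j\ne\varnothing$ whenever $X\in[S_j]$.
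\end{itemize}
Indeed, the strings with no initial segment in $D$ then form a computable tree $T$. By Lemma \ref{lem:reward}, $X\in[T]$. But no $S_j$ with $X\in[S_j]$ is contained in $T$, which contradicts tameness. In both cases below, the choice of $(\alpha_s)$ does not depend on $e$.

\subsection{Low sets}

Suppose that $X'\le_T\varnothing'$. Fix a computable approximation $(X_t)$ to $X$. Fix also a computable $\{0,1\}$-valued function $\lambda$ such that $\lim_t\lambda(j,t)$ exists and is $1$ exactly when $X\in[S_j]$. Given $s$, search for $t\ge s$ such that $X_t\res s\in S_j$ for every $j\le s$ with $\lambda(j,t)=1$. Any large enough $t$ will do. Put $\alpha_s=X_t\res s$. Then $(\alpha_s)$ converges to $X$, and
\begin{equation}\label{eq:low}
\text{if $X\in[S_j]$, then $\alpha_s\in S_j$ for all but finitely many $s$.}
\end{equation}

\begin{lemma}\label{lem:low}
With this choice of $(\alpha_s)$, there is a set $D$ satisfying $(*)$.
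\end{lemma}

\begin{proof}
Suppose that $X\in[S_j]$. By \eqref{eq:low}, a true $(e,j)$-module of large depth never takes action (A2). By Lemma \ref{lem:reward} it therefore closes by (A1). All of its reserved strings are in $S_j$, and are at least as long as its depth. Hence $U\cap S_j$ is infinite.

We build $D$ in steps, starting with $n_0=0$. At step $m=\la j,i\ra$, search for either
\begin{enumerate}
\item a string in $U\cap S_j$ of length greater than $n_m$, or
\item a stage $s\ge m$ with $\alpha_s\notin S_j$.
\end{enumerate}
The first exists if $X\in[S_j]$, and the second exists otherwise. If the search ends with (1), put the string into $D$ and let $n_{m+1}$ be its length. If it ends with (2), let $n_{m+1}=n_m+1$. Since $(n_m)$ is strictly increasing, $D$ is computable. If $X\in[S_j]$, then by \eqref{eq:low} step $\la j,i\ra$ ends with (1) for all large $i$.
\end{proof}

\subsection{Sets below a non-high c.e.\ set}

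Suppose that $X\le_TC$, where $C$ is c.e.\ and not high. By the modulus lemma, there are a computable approximation $(X_t)$ to $X$ and a function $\mu\le_TC$ such that $X_t\res n=X\res n$ for all $t\ge\mu(n)$.

Let $f(t)$ be the least $m>t$ such that, for each $j\le t$, either $X\res m\notin S_j$, or there is $\gamma a\preceq X\res m$ with $|\gamma|\ge t$ and $\gamma(1-a)\in S_j$. By \eqref{eq:branch}, $f$ is total and $f\le_TX$. Let $\ell(n)$ be the result of applying $f$ to $n$ a total of $n$ times. Then $\mu\circ\ell\le_TC$.

Martin \cite{Martin} proved that a set computes a function that eventually dominates all computable functions if and only if its jump computes $\varnothing''$. So there is a strictly increasing computable $g$ with $g(n)\ge\mu(\ell(n))$ for infinitely many $n$. Call these $n$ \emph{good}, and put $\alpha_s=X_{g(s)}\res s$. Then $(\alpha_s)$ converges to $X$, and for good $n$,
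\begin{equation}\label{eq:good}
\alpha_s\prec X\ \text{ for }n\le s\le\ell(n),\qquad X\res\ell(n)\preceq\alpha_s\ \text{ for }s\ge\ell(n).
\end{equation}

\begin{lemma}\label{lem:many}
If $n$ is good, then at least $n$ true modules, of consecutive depths, are born at stages in $(n,\ell(n)]$.
\end{lemma}

\begin{proof}
It is enough to show that if $n\le t<f(t)\le\ell(n)$, then a true module is born at a stage in $(t,f(t)]$. Consider the deepest true module at the end of stage $t$, and say it is an $(e',j)$-module. It has no true child yet, so it is open and its reserved string is an initial segment of $X$. The length of that string, the birth stage of the module, and $j$ are all at most $t$.

If the module does not act earlier, then by \eqref{eq:good} and the definition of $f$, the condition in (A2) or (A3) holds at stage $f(t)$. So it acts at some stage in $(t,f(t)]$. Let $s$ be the first such stage. If it closes at stage $s$, then it has a true child. If it takes action (A3), then its new reserved string is incomparable with $\alpha_s\prec X$, and again it has a true child.
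\end{proof}

\begin{lemma}\label{lem:nonhigh}
With this choice of $(\alpha_s)$, there is a set $D$ satisfying $(*)$.
\end{lemma}

\begin{proof}
Put $\rho$ into $D$ if there is an $e$-module, with base $\sigma$ say, such that:
\begin{enumerate}
\item the module reserves $\rho$ by action (A3) at stage $|\rho|$;
\item its next action is (A1), at some stage $s'$;
\item $\sigma\preceq\alpha_t$ for all $t$ with $|\rho|\le t\le s'$.
\end{enumerate}
Then $D\subseteq U$. To decide whether $\rho\in D$, find the finitely many modules satisfying (1). For each of them, wait until it acts again or until $\alpha_t$ fails to extend its base. The first happens if the module is true, by Lemma \ref{lem:reward}, and the second happens if it is not. So $D$ is computable.

Suppose that $X\in[S_j]$, and take a good $n>2^{\la e,j\ra+1}$. By Lemma \ref{lem:many}, some true $(e,j)$-module is born at a stage $b>n$ and has a child by stage $\ell(n)$. Let $\sigma$ be its base, and let $s\le\ell(n)$ be the stage of its first action. This action is not (A1), since $\sigma\notin U$ by Lemma \ref{lem:reward}. It is not (A2), since $\alpha_s\prec X$ and so $\alpha_s\in S_j$. So it is (A3), and the module reserves some $\rho=\gamma(1-a)\in S_j$ with $\gamma a\prec X$ and $b<|\rho|\le s$.

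By \eqref{eq:good}, $\alpha_{|\rho|}=\gamma a$, so the condition in (A3) already held at stage $|\rho|$. Hence $s=|\rho|$, which gives (1). Again by \eqref{eq:good}, $\gamma a\preceq\alpha_t$ for every $t\ge s$. This gives (3). It also shows that no later $\alpha_t$ extends $\rho$, so the module never takes action (A2) or (A3) again. As the module closes, (2) holds. Therefore $\rho\in D\cap S_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative} and Corollary \ref{cor:main}]
Lemmas \ref{lem:low} and \ref{lem:nonhigh} give the required contradiction in the two cases. So $G\le_TX$ is $1$-generic. The even and odd halves of a $1$-generic set are Turing incomparable, so $X$ does not have minimal degree.

A high c.e.\ degree is $\GH$, so the first statement of the corollary follows from Theorems \ref{thm:main} and \ref{thm:negative}. For the second, Jockusch and Posner \cite{JP} proved that every minimal degree $\mathbf a$ satisfies $\mathbf a''=(\mathbf a\vee\mathbf 0')'$. So a minimal degree below $\mathbf 0'$ is low$_2$. If it contains a set that is low for speed, then it is not low, by Theorem \ref{thm:negative}.
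\end{proof}

We leave two questions open. Theorem \ref{thm:main} allows any order $h$, but the proof does not allow $h$ to be constant. Theorem \ref{thm:negative} excludes $\mathbf 0'$ as the jump of a minimal degree that is low for speed, but it does not determine which jumps occur.

\begin{question}
Is there a non-computable oracle for which $p(t)$, in the definition of lowness for speed, can always be taken to be $O(t)$?
\end{question}

\begin{question}
Which degrees above $\mathbf 0'$ are jumps of minimal degrees that contain a set low for speed?
\end{question}

\begin{thebibliography}{DHT22}

\bibitem[BGS75]{BGS}
T.~Baker, J.~Gill, and R.~Solovay.
Relativizations of the $\mathsf P\mathrel{=?}\mathsf{NP}$ question.
\emph{SIAM J. Comput.}, 4:431--442, 1975.

\bibitem[Bay12]{Bayer}
R.~Bayer.
\emph{Lowness for Computational Speed}.
PhD thesis, University of California, Berkeley, 2012.

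\bibitem[BD18]{BD}
L.~Bienvenu and R.~Downey.
On low for speed oracles.
In \emph{STACS 2018}, volume 96 of \emph{LIPIcs}, pages 15:1--15:13, 2018. arXiv:1712.09710.

\bibitem[Coo73]{Cooper}
S.~B. Cooper.
Minimal degrees and the jump operator.
\emph{J. Symbolic Logic}, 38:249--271, 1973.

\bibitem[DHT22]{DHT}
R.~Downey and M.~Harrison-Trainor.
A minimal set low for speed.
\emph{J. Symbolic Logic}, 2022. doi:10.1017/jsl.2021.108. arXiv:2011.09174.

\bibitem[Joc77]{Jockusch}
C.~G. Jockusch, Jr.
Simple proofs of some theorems on high degrees of unsolvability.
\emph{Canad. J. Math.}, 29:1072--1080, 1977.

\bibitem[JP78]{JP}
C.~G. Jockusch, Jr. and D.~B. Posner.
Double jumps of minimal degrees.
\emph{J. Symbolic Logic}, 43:715--724, 1978.

\bibitem[Mar66]{Martin}
D.~A. Martin.
Classes of recursively enumerable sets and degrees of unsolvability.
\emph{Z. Math. Logik Grundlagen Math.}, 12:295--310, 1966.

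\bibitem[Sac61]{Sacks}
G.~E. Sacks.
A minimal degree less than $\mathbf 0'$.
\emph{Bull. Amer. Math. Soc.}, 67:416--419, 1961.

\bibitem[Soa87]{Soare}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}.
Springer, 1987.

\bibitem[Spe56]{Spector}
C.~Spector.
On degrees of recursive unsolvability.
\emph{Ann. of Math.}, 64:581--592, 1956.

\bibitem[Yat70]{Yates}
C.~E.~M. Yates.
Initial segments of the degrees of unsolvability, Part II: Minimal degrees.
\emph{J. Symbolic Logic}, 35:243--266, 1970.

\end{thebibliography}

\end{document}
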